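\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\textwidth20mm \advance\hoffset-10mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Sch{\mathcal{S}}
\newcommand\F{\mathcal{F}_k}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[Dunkl spherical means via a minimum principle]
{Positivity and $L^p$-boundedness of Dunkl\\ spherical means via a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the spherical mean $T^t$ of the Dunkl translation is
a positive contraction in the weighted $L^p$-spaces, $1\le p\le\infty$, for every
finite reflection group and every nonnegative multiplicity function. A first
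derivative test on one orbit of the group shows that $T^t$ is a limit of
operators with symmetric Markov kernels. The proof does not use the positivity
of the intertwining operator, expansions in spherical harmonics, addition
theorems, or interpolation. As applications, we recover the representing
measures of $T^t$ with the bound on their supports, the Young inequality, and
the $L^p$-bound for translates of radial functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harmonic analysis with the Dunkl weight rests on the work of C.F.~Dunkl
\cite{Dun91,Dun92} and M.F.E.~de~Jeu \cite{Jeu93}. Its translation operator
$\tau^y$, defined by M.~R\"osler \cite{Ros98}, is in general not positive and is
hard to estimate outside $L^2$. For many purposes it can be replaced by its
weighted mean $T^t$ over the sphere $|y|=t$, which goes back to \cite{MejTri01}.
The main theorem of D.V.~Gorbachev, V.I.~Ivanov, and S.Yu.~Tikhonov \cite{GIT}
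says that $T^t$ is a positive operator of norm at most one in each weighted
$L^p$-space. Their results on convolutions, Riesz potentials, and approximation
are built on it.

The known proof has three stages, and the difficulty lies in the first two.
First, the Dunkl kernel $E_k$ is shown to be the Laplace transform of a
probability measure. This is R\"osler's theorem on the positivity of the
intertwining operator \cite{Ros99}. Second, R\"osler \cite{Ros03} deduces that
$T^t$ is positive, using an expansion of $E_k$ in spherical harmonics, two
addition theorems of Gegenbauer, and the product formula for Bessel functions.
Third, the $L^p$-bound is obtained in \cite{GIT} by duality and interpolation.
The first stage has since been simplified. For crystallographic groups see
\cite{RosVoi04,McSSah26}, and also the fixed point argument in the trigonometric
setting \cite{Lan26}. For all groups, Z.~Jiang, N.~Jing, N.~Liu, and X.~Wang
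\cite{JJLW26} recently gave a short proof by the Feynman--Kac formula for a
Markov chain on an orbit. The simplest complete proof that we know of consists
of their argument followed by the second and third stages.

Our aim is to replace the three stages by one elementary argument, in which no
integral representation of $E_k$ is constructed or used. We look at the
translated Gaussian
\[
h(s,x,y)=\tau^x\bigl(e^{-s|\cdot|^2}\bigr)(-y)
\]
as a function of $s$. It solves a first order differential equation in $s$, and
inspecting a minimum point gives $(-\partial_s)^nh\ge0$ for every $n$. In other
words, the functions $|z|^{2n}e^{-s|z|^2}$ have nonnegative translates. When
$n\to\infty$ and $s\sim n/t^2$, these functions concentrate on the sphere $|z|=t$.
So $T^t$ is a limit of operators with symmetric Markov kernels, and this gives
positivity and the $L^p$-bound together. The theorems below are known; what we
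contribute is this proof.

Section~2 lists the classical facts about the Dunkl transform that we take for
granted. Section~3 contains the whole proof of the main theorem. In Section~4 we
use the same kernels to recover the measures of \cite{Ros03} and the
convolution inequalities of \cite{GIT}.

\section{Notation}

Let $R\subset\R^d\setminus\{0\}$ be a reduced root system, not necessarily
crystallographic, with a positive subsystem $R_+$. We write $\sigma_a$ for the
reflection in the hyperplane $\langle a,x\rangle=0$ and $G$ for the finite group
generated by the $\sigma_a$, $a\in R$. Fix a $G$-invariant function
$k\colon R\to\R_+=[0,\infty)$ and put
\[
\lambda=\frac d2-1+\sum_{a\in R_+}k(a),\qquad
d\mu_k(x)=c_k\prod_{a\in R_+}|\langle a,x\rangle|^{2k(a)}\,dx,\qquad
d\nu_\lambda(t)=b_\lambda t^{2\lambda+1}\,dt.
\]
The constants are chosen so that $e^{-|x|^2/2}d\mu_k(x)$ and
$e^{-t^2/2}d\nu_\lambda(t)$ are probability measures on $\R^d$ and $\R_+$. The
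corresponding $L^p$-norms are $\|\cdot\|_{p,d\mu_k}$ and
$\|\cdot\|_{p,d\nu_\lambda}$; for $p=\infty$ both mean the supremum norm.

By $\Sch_{\mathrm{rad}}(\R^d)$ we denote the set of radial functions
$g(x)=g_0(|x|)$ in the Schwartz space $\Sch(\R^d)$. The measure $\mu_k$ is
homogeneous of degree $2\lambda+2$, so
$\int_{\R^d}g\,d\mu_k=\int_0^\infty g_0\,d\nu_\lambda$. The normalized Bessel
function $j_\lambda(t)=2^\lambda\Gamma(\lambda+1)t^{-\lambda}J_\lambda(t)$ is even
and satisfies $|j_\lambda(t)|\le j_\lambda(0)=1$ on $\R$.

The Dunkl operators are
\[
D_jf(x)=\frac{\partial f(x)}{\partial x_j}
+\sum_{a\in R_+}k(a)\,a_j\,\frac{f(x)-f(\sigma_ax)}{\langle a,x\rangle},
\qquad j=1,\dots,d,
\]
and the Dunkl kernel $E_k(x,y)$ is the solution of
\begin{equation}\label{eq:eigen}
D_jE_k(\cdot,y)=y_jE_k(\cdot,y),\quad j=1,\dots,d,\qquad E_k(0,y)=1.
\end{equation}
With $e_k(x,y)=E_k(x,iy)$, the Dunkl transform is
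\[
\F(f)(z)=\int_{\R^d}f(x)e_k(-x,z)\,d\mu_k(x).
\]
The next proposition is all that we borrow from Dunkl theory. It comes from
\cite{Dun91,Dun92,Jeu93} and thus precedes the positivity theorems discussed
above. An exposition can be found in \cite{Ros02}.

\begin{proposition}\label{prop}
\textup{(1)} The kernel $E_k$ is entire on $\C^d\times\C^d$ and real on
$\R^d\times\R^d$. It satisfies $E_k(x,y)=E_k(y,x)$ and $E_k(cx,y)=E_k(x,cy)$ for
$c\in\C$. The kernel $e_k$ is bounded on $\R^d\times\R^d$.

\smallbreak
\textup{(2)} The transform $\F$ is a homeomorphism of $\Sch(\R^d)$, and
$\F^{-1}(f)(x)=\F(f)(-x)$.

\smallbreak
\textup{(3)} If $g\in\Sch_{\mathrm{rad}}(\R^d)$, then
$\F(g)(z)=\int_0^\infty g_0(t)j_\lambda(t|z|)\,d\nu_\lambda(t)$. In particular,
$\F(e^{-s|\cdot|^2})(z)=(2s)^{-\lambda-1}e^{-|z|^2/(4s)}$ for $s>0$.

\smallbreak
\textup{(4)} For $x,y\in\R^d$,
\[
\int_{\R^d}e_k(x,z)e_k(-y,z)e^{-|z|^2/2}\,d\mu_k(z)=e^{-(|x|^2+|y|^2)/2}E_k(x,y).
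\]
\end{proposition}

\section{The generalized translation operator}

For $f\in\Sch(\R^d)$, $x,y\in\R^d$, and $t\in\R$, the translation and its
spherical mean are given by
\begin{align}
\tau^yf(x)&=\int_{\R^d}e_k(y,z)e_k(x,z)\F(f)(z)\,d\mu_k(z),\notag\\
T^tf(x)&=\int_{\R^d}j_\lambda(t|z|)e_k(x,z)\F(f)(z)\,d\mu_k(z).\label{eq:T}
\end{align}
We have $T^0f=f$ and $T^{-t}f=T^tf$. By dominated convergence, $T^tf(x)$ is a
bounded continuous function of $(t,x)$.

\begin{theorem}\label{thm:main}
Let $t\in\R$ and $f\in\Sch(\R^d)$. Then
\begin{equation}\label{eq:main}
\|T^tf\|_{p,d\mu_k}\le\|f\|_{p,d\mu_k},\qquad 1\le p\le\infty.
\end{equation}
If $f\ge0$, then $T^tf\ge0$.
\end{theorem}

\begin{remark}
Inequality \eqref{eq:main} is \cite[Theorem~3.1]{GIT}, and positivity is due to
R\"osler \cite[Theorem~3.1]{Ros03}. By density, $T^t$ extends to a positive
contraction of $L^p(\R^d,d\mu_k)$ for $p<\infty$. Theorem~\ref{thm:measure} below
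extends it to all continuous functions.
\end{remark}

We need two lemmas. For $s\ge0$ and $x,y\in\R^d$, set
\[
h(s,x,y)=e^{-s(|x|^2+|y|^2)}E_k(2sx,y),\qquad h_n=(-\partial_s)^nh,\qquad
\rho(x,y)=\min_{w\in G}|wx-y|.
\]
Only the case $c=0$ of the first lemma, that is, $h_n\ge0$, is used in this
section.

\begin{lemma}\label{lem:min}
If $x,y\in\R^d$ and $0\le c\le\rho(x,y)^2$, then
\[
(-\partial_s)^n\bigl(e^{cs}h(s,x,y)\bigr)\ge0,\qquad s\ge0,\quad n=0,1,2,\dots
\]
\end{lemma}

\begin{remark}
The statement also follows at once from the integral representation of $E_k$ in
\cite{Ros99}, which we wish to avoid. The idea of restricting \eqref{eq:eigen} to
the rays through an orbit is de~Jeu's \cite{Jeu93}; see also
\cite{RosJeu02,JJLW26}. Equation \eqref{eq:ode0} below is a form of the identity
for the time derivative of the heat kernel used by J.~Dziuba\'nski and A.~Hejna
\cite{DziHej}. Minimum principles for second order operators, such as the Dunkl
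Laplacian, appear in \cite{Ros98,Ros99}.
\end{remark}

\begin{proof}
For $\xi$ in the finite orbit $Gx$, put
\[
u_n(s,\xi)=(-\partial_s)^n\bigl(e^{cs}h(s,\xi,y)\bigr),\qquad
V(\xi)=|\xi-y|^2-c\ge0.
\]
The functions $u_n$ are real and smooth in $s$, up to and including $s=0$. Let
\[
Lu(\xi)=\sum_{a\in R_+}k(a)\bigl(u(\xi)-u(\sigma_a\xi)\bigr).
\]
By the definition of $D_j$ we have
$\sum_j\xi_jD_j=\sum_j\xi_j\,\partial/\partial\xi_j+L$. Hence \eqref{eq:eigen},
taken at the point $2s\xi$, gives
\[
(s\partial_s+L)E_k(2s\xi,y)=2s\langle\xi,y\rangle E_k(2s\xi,y).
\]
Since $|\xi|$ is constant on the orbit, this means that
\begin{equation}\label{eq:ode0}
s\,\partial_su_0+Lu_0+sVu_0=0.
\end{equation}
Applying $(-\partial_s)^n$ and setting $u_{-1}=0$, we get
\begin{equation}\label{eq:ode}
s\,\partial_su_n+Lu_n+(n+sV)u_n=nVu_{n-1},\qquad n\ge0.
\end{equation}

We now argue by induction. Let $n\ge0$ and $u_{n-1}\ge0$ on $\R_+\times Gx$. Fix
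$S>0$, and let $(s,\xi)$ be a point where $e^{-s}u_n$ attains its minimum over
$[0,S]\times Gx$. At this point $Lu_n\le0$, because $k\ge0$. Also
$s\,\partial_s(e^{-s}u_n)\le0$: for $s=0$ this is trivial, and for $s>0$ the
derivative from the left is nonpositive. Thus $s\,\partial_su_n\le su_n$, and
\eqref{eq:ode} yields
\[
\bigl(n+s+sV(\xi)\bigr)u_n(s,\xi)\ge nV(\xi)u_{n-1}(s,\xi)\ge0.
\]
If $n+s>0$, then $u_n(s,\xi)\ge0$. If $n=s=0$, then $u_n(s,\xi)=1$. So the minimum
is nonnegative. Since $S$ is arbitrary, $u_n\ge0$ on $\R_+\times Gx$.
\end{proof}

For $g\in\Sch_{\mathrm{rad}}(\R^d)$, consider the kernel
\begin{equation}\label{eq:K}
K_g(x,y)=\tau^xg(-y)=\int_{\R^d}e_k(x,z)e_k(-y,z)\F(g)(z)\,d\mu_k(z).
\end{equation}
The second lemma collects familiar consequences of the inversion formula
(cf.\ \cite{Ros98,ThaXu05,GIT}).

\begin{lemma}\label{lem:K}
The kernel $K_g$ is symmetric, $K_g(x,\cdot)\in\Sch(\R^d)$, and, for
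$f\in\Sch(\R^d)$,
\begin{align}
\int_{\R^d}K_g(x,y)\,d\mu_k(y)&=\int_0^\infty g_0(r)\,d\nu_\lambda(r),
\label{eq:mass}\\
\int_{\R^d}K_g(x,y)f(y)\,d\mu_k(y)&=\int_0^\infty T^rf(x)\,g_0(r)\,d\nu_\lambda(r).
\label{eq:conv}
\end{align}
If $g(z)=|z|^{2n}e^{-s|z|^2}$ with $s>0$, then $K_g(x,y)=h_n(s,x,y)$.
\end{lemma}

\begin{proof}
The substitution $z\mapsto-z$ in \eqref{eq:K} gives the symmetry. Next,
$K_g(x,\cdot)$ is the Dunkl transform of $e_k(x,\cdot)\F(g)$. This is a Schwartz
function, since all derivatives of $e_k(x,\cdot)$ are bounded on $\R^d$
\cite{Jeu93}. The inversion formula at the origin shows that the left side of
\eqref{eq:mass} equals $\F(g)(0)$, which is the right side. By Fubini's theorem
and Proposition~\ref{prop}\,(3), each side of \eqref{eq:conv} equals
\[
\int_{\R^d}e_k(x,z)\F(f)(z)\F(g)(z)\,d\mu_k(z).
\]
For $n=0$, the last claim follows from Proposition~\ref{prop}\,(3), (4) after
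the substitution $z\mapsto\sqrt{2s}\,z$ in \eqref{eq:K}. For $n\ge1$ we
differentiate in $s$. This is allowed because $s\mapsto e^{-s|\cdot|^2}$ is a
smooth map from $(0,\infty)$ to $\Sch(\R^d)$, and $g\mapsto K_g(x,y)$ is a
continuous linear functional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $t>0$. We use the approximate identity behind the
Post--Widder inversion formula \cite[Chap.~VII]{Wid41}. Put
\begin{equation}\label{eq:Z}
Z_n(s)=\int_0^\infty r^{2n}e^{-sr^2}\,d\nu_\lambda(r)
=\frac{b_\lambda\Gamma(n+\lambda+1)}{2s^{n+\lambda+1}},\qquad
s_n=\frac{n+\lambda+1}{t^2},
\end{equation}
and
\[
d\gamma_n(r)=\frac{r^{2n}e^{-s_nr^2}}{Z_n(s_n)}\,d\nu_\lambda(r),\qquad
P_n(x,y)=\frac{h_n(s_n,x,y)}{Z_n(s_n)}.
\]
By Lemmas~\ref{lem:min} and~\ref{lem:K},
\begin{equation}\label{eq:markov}
P_n(x,y)=P_n(y,x)\ge0,\qquad\int_{\R^d}P_n(x,y)\,d\mu_k(y)=1.
\end{equation}
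By \eqref{eq:Z}, under the probability measure $\gamma_n$ the variable $r^2$ has
mean $t^2$ and variance $t^4/(n+\lambda+1)$. Hence $\gamma_n$ converges weakly to
the unit mass at $t$. The function $r\mapsto T^rf(x)$ is bounded and continuous,
so \eqref{eq:conv} gives, for every $x$,
\begin{equation}\label{eq:limit}
T^tf(x)=\lim_{n\to\infty}\int_0^\infty T^rf(x)\,d\gamma_n(r)
=\lim_{n\to\infty}\int_{\R^d}P_n(x,y)f(y)\,d\mu_k(y).
\end{equation}
Positivity and the case $p=\infty$ are immediate from \eqref{eq:markov} and
\eqref{eq:limit}. For $p<\infty$, Fatou's lemma, Jensen's inequality, and
\eqref{eq:markov} give
\[
\|T^tf\|_{p,d\mu_k}^p\le\liminf_{n\to\infty}
\int_{\R^d}\int_{\R^d}P_n(x,y)|f(y)|^p\,d\mu_k(y)\,d\mu_k(x)=\|f\|_{p,d\mu_k}^p.
\qedhere
\]
\end{proof}

\section{Representing measures and convolutions}

We first describe $T^t$ pointwise.

\begin{theorem}\label{thm:measure}
For $x\in\R^d$ and $t\ge0$ there is exactly one Borel probability measure
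$\sigma_{x,t}^k$ on $\R^d$ such that
\begin{equation}\label{eq:sigma}
T^tf(x)=\int_{\R^d}f\,d\sigma_{x,t}^k,\qquad f\in\Sch(\R^d).
\end{equation}
It depends weakly continuously on $(x,t)$, and
\[
\supp\sigma_{x,t}^k\subset\bigcup_{w\in G}\{y\in\R^d\colon|y-wx|\le t\}.
\]
\end{theorem}

\begin{remark}
This result is due to R\"osler \cite{Ros03}, who located the support by studying
the domain of dependence of a Darboux-type equation. Here the support comes from
the parameter $c$ in Lemma~\ref{lem:min}.
\end{remark}

\begin{proof}
For $t=0$ take the unit mass at $x$. Let $t>0$. Apply Lemma~\ref{lem:min} with
$c=\rho(x,y)^2$, and let $u_n=(-\partial_s)^n(e^{cs}h)$. Then
$h_1-ch_0=e^{-cs}u_1$, and the Leibniz rule gives
\[
h_{n+1}-ch_n=e^{-cs}\sum_{j=0}^n\binom njc^{n-j}u_{j+1}\ge0.
\]
Therefore $\rho^{2m}h_n\le h_{n+m}$ for $m=1,2,\dots$ By Lemma~\ref{lem:K} and
\eqref{eq:Z},
\[
\int_{\R^d}\rho(x,y)^{2m}P_n(x,y)\,d\mu_k(y)\le\frac{Z_{n+m}(s_n)}{Z_n(s_n)}
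\longrightarrow t^{2m},\qquad n\to\infty.
\]
Since $\rho(x,y)\ge|y|-|x|$, the probability measures $P_n(x,y)\,d\mu_k(y)$ form a
tight sequence. Let $\sigma_{x,t}^k$ be the weak limit of a subsequence. It
satisfies \eqref{eq:sigma} by \eqref{eq:limit}, and
$\int\rho(x,y)^{2m}\,d\sigma_{x,t}^k(y)\le t^{2m}$ for all $m$. Letting
$m\to\infty$, we see that $\rho(x,\cdot)\le t$ on its support.

Finally, Schwartz functions determine probability measures, and they suffice to
test weak convergence to a probability measure. This gives uniqueness and,
since \eqref{eq:T} is continuous in $(t,x)$, weak continuity.
\end{proof}

The two sides of \eqref{eq:conv} are the two convolutions considered in
\cite{ThaXu05,GIT}. We denote their common value by $(f*_kg)(x)$.

\begin{theorem}\label{thm:young}
Let $f\in\Sch(\R^d)$, $g\in\Sch_{\mathrm{rad}}(\R^d)$, $x\in\R^d$, and
$1\le p\le\infty$.

\smallbreak
\textup{(1)} As a function of $t\in\R_+$, $T^tf(x)$ satisfies
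$\|T^tf(x)\|_{p,d\nu_\lambda}\le\|f\|_{p,d\mu_k}$.

\smallbreak
\textup{(2)} If $1\le q,r\le\infty$ and $\frac1r=\frac1p+\frac1q-1$, then
$\|f*_kg\|_{r,d\mu_k}\le\|f\|_{p,d\mu_k}\|g\|_{q,d\mu_k}$.

\smallbreak
\textup{(3)} We have $\|\tau^xg\|_{p,d\mu_k}\le\|g\|_{p,d\mu_k}$.
\end{theorem}

\begin{remark}
These inequalities were proved in \cite[Sect.~3]{GIT}; for $p\le2$, part (3) is
due to S.~Thangavelu and Y.~Xu \cite{ThaXu05}. In \cite{GIT}, part (1) relies on
that result and on interpolation. The proof below needs neither. The passage
from (1) to (2) and (3) is the classical one, as in \cite{GIT}.
\end{remark}

\begin{proof}
(1) For $p=\infty$ use \eqref{eq:sigma}. Let $p<\infty$. If $F\ge0$ is smooth and
compactly supported, then Lemma~\ref{lem:K} gives
\[
\int_0^\infty T^tF(x)\,e^{-st^2}\,d\nu_\lambda(t)=\int_{\R^d}h(s,x,y)F(y)\,d\mu_k(y).
\]
Let $s\downarrow0$. On the left the convergence is monotone, and on the right
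$h\to1$ uniformly on $\supp F$. Hence
\[
\int_0^\infty\int_{\R^d}F\,d\sigma_{x,t}^k\,d\nu_\lambda(t)=\int_{\R^d}F\,d\mu_k.
\]
The continuous function $|f|^p$ is an increasing limit of such $F$, so the
identity holds for it too. It remains to use Jensen's inequality
$|T^tf(x)|^p\le\int|f|^p\,d\sigma_{x,t}^k$.

\smallbreak
(2) For $r=\infty$, apply H\"older's inequality and (1) to the right side of
\eqref{eq:conv}. For $r<\infty$, write
\[
|T^tf(x)g_0(t)|=\bigl(|T^tf(x)|^p|g_0(t)|^q\bigr)^{\frac1r}
\bigl(|T^tf(x)|^p\bigr)^{\frac1p-\frac1r}\bigl(|g_0(t)|^q\bigr)^{\frac1q-\frac1r}.
\]
The three outer exponents are nonnegative and add up to one. By H\"older's
inequality and (1),
\[
|(f*_kg)(x)|^r\le\|f\|_{p,d\mu_k}^{r-p}\|g\|_{q,d\mu_k}^{r-q}
\int_0^\infty|T^tf(x)|^p|g_0(t)|^q\,d\nu_\lambda(t).
\]
Now integrate in $x$ and use \eqref{eq:main}.

\smallbreak
(3) Let $\frac1p+\frac1{p'}=1$. By (2) with $r=\infty$,
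\[
\Bigl|\int_{\R^d}f(y)\,\tau^xg(-y)\,d\mu_k(y)\Bigr|
\le\|f\|_{p',d\mu_k}\|g\|_{p,d\mu_k}
\]
for every $f\in\Sch(\R^d)$. Since $\tau^xg\in\Sch(\R^d)$ and $\mu_k$ is even, the
claim follows by duality.
\end{proof}

\end{document}
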